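\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmi}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cay}{Cay}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\tX}{\widetilde X}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Cubical small cancellation without diagrams]{Acylindrical hyperbolicity of cubical small cancellation groups, without disc diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
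\keywords{Cubical small cancellation, acylindrically hyperbolic group, contracting element}
\subjclass[2020]{20F06, 20F65, 20F67}

\begin{abstract}
We give a short proof of the theorem of Arzhantseva and Hagen on acylindrical hyperbolicity of cubical small cancellation groups. Gate projections in a CAT(0) cube complex take the place of disc diagrams and coned-off spaces. The argument also produces a strongly contracting isometry of the generalised Cayley graph.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{cubical presentation} $\langle X\mid\{Y_i\}\rangle$, as introduced by Wise~\cite{Wise}, consists of a nonpositively curved cube complex $X$ and local isometries $Y_i\to X$, the \emph{relators}. It presents the group $\pi_1X/\langle\langle\{\pi_1Y_i\}\rangle\rangle$. When $X$ is a graph, one recovers classical and graphical presentations. The \emph{uniform $C''(\alpha)$ condition} asks that every piece have diameter less than $\alpha$ times the least systole $\|Y_i\|$ of a relator; see Section~\ref{sec:pres}.

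Following the work of Gruber and Sisto on graphical presentations~\cite{GS}, Arzhantseva and Hagen proved that cubical small cancellation groups are acylindrically hyperbolic, apart from the evident exceptions~\cite{AH}. Their proof, the only one we know of, classifies geodesic triangles by a curvature computation in Wise's rectified disc diagrams. The classification is used to show that a coned-off space is hyperbolic and to detect WPD elements. Further diagram arguments then show that a suitable loxodromic isometry of the contact graph survives in the quotient.

Here we prove their theorem directly. We use only the definitions of cubical small cancellation theory, and we neither need nor reprove the classification of triangles. As in~\cite{AH}, a presentation is \emph{minimal} if each $\pi_1Y_i$ is the full stabiliser in $\pi_1X$ of the corresponding copy of $\widetilde Y_i$ in $\tX$.

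\begin{thmi}[Acylindrical hyperbolicity]\label{thmi:main}
Let $\{Y_i\to X\}_{i\in\mathcal I}$ be local isometries, where $X$ and all the $Y_i$ are compact connected nonpositively curved cube complexes. There are positive integers $L_0=L_0(X)$ and $L_1=L_1(X,\{Y_i\to X\})$ with the following property. Put $\alpha_k=\min\{\frac1{144},\frac1{7L_k}\}$, and consider either
\begin{enumerate}[(I)]
\item the presentation $\langle X\mid\{Y_i\}\rangle$, assumed minimal and $C''(\alpha_0)$; or
\item a presentation $\langle X\mid\{\widehat Y_i\}\rangle$, assumed $C''(\alpha_1)$, in which each $\widehat Y_i\to Y_i$ is a finite connected regular cover.
\end{enumerate}
Write $L=L_0$ in the first case and $L=L_1$ in the second. Then the group $G$ so presented satisfies one of the following.
\begin{enumerate}[(a)]
\item $G$ is finite or two-ended.
\item Every relator is contractible, $G\cong\pi_1X$, and some convex $\pi_1X$--invariant subcomplex of $\tX$ is a product of unbounded cube complexes.
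\item $G$ is acylindrically hyperbolic.
\item Every piece is a single point, some relator has systole less than $7L$, and $G\cong\pi_1X'$ for a connected locally convex subcomplex $X'\subseteq X$ whose universal cover contains an invariant product as in (b).
\end{enumerate}
\end{thmi}

\begin{rem}[The degenerate alternative]\label{rem:d}
Alternative (d) is absent from the statement in~\cite{AH}, but it cannot be omitted. Let $X$ be the wedge of a square torus and a loop, and let the only relator be the loop. This presentation is minimal, and its pieces are points, so it is $C''(\alpha)$ for every $\alpha>0$. It presents $\mathbb Z^2$, and none of (a), (b), (c) holds. The subcomplex $X'$ does appear in the treatment of trivial pieces in~\cite[Section 6]{AH}. As soon as one piece contains an edge, or all systoles are at least $7L$, the conclusion is exactly that of~\cite{AH}.
\end{rem}

\begin{rem}[Deep covers]\label{rem:covers}
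Suppose that $\langle X\mid\{Y_i\}\rangle$ is $C''(\beta)$ for some $\beta<1$, as is assumed in~\cite{AH} for (II). Passing to covers does not change the pieces, provided that $\pi_1\widehat Y_i$ is normal in $\Stab(\widetilde Y_i)$. This proviso is automatic for minimal presentations. It is implicit in~\cite{AH}, since without it the whole of $\widetilde Y_i$ becomes a piece. Hence, once $\inf_i\|\widehat Y_i\|/\|Y_i\|$ is large enough, (II) applies and one of (a), (b), (c) holds.
\end{rem}

Theorem~\ref{thmi:main} follows from a criterion which gives more than acylindrical hyperbolicity. The \emph{generalised Cayley graph} $\Cay(X^*)$ is the cover of $X$ with deck group $G$, with the graph metric on its $1$--skeleton. Throughout, ``contracting'' means strongly contracting (Definition~\ref{defn:contracting}).

\begin{thmi}[Contracting elements survive]\label{thmi:contracting}
Let $\langle X\mid\{Y_i\}\rangle$ be a $C''(\frac1{144})$ presentation of $G$, with $X$ and the $Y_i$ compact. Suppose that $g\in\pi_1X$ is contracting on $\tX^{(1)}$, stabilises no elevation of a relator, and has a combinatorial axis with translation length at most $\frac17\inf_i\|Y_i\|$. Then the image of $g$ is contracting on $\Cay(X^*)$. In particular, $G$ is two-ended or acylindrically hyperbolic.
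\end{thmi}

\begin{rem}[The constants $L_0$ and $L_1$]
Our $L_0$ is the least translation length of a contracting element with a combinatorial axis. For $L_1$, the element must also stabilise no elevation. In~\cite{AH}, where $X$ is subdivided so that all nontrivial elements have axes, the minima are taken over elements that are loxodromic on a contact graph. Those have rank one and so are contracting (see~\cite{Genevois}). Under that convention, our constants are therefore no larger. Remark~\ref{rem:minimal} shows that minimality can be dropped from (I) at the cost of enlarging $L_0$.
\end{rem}

\subsection*{On the proof}
Let $M$ bound the diameters of pieces, and let $Y\subseteq\tX$ be an elevation of a relator. If the gates of $x$ and $y$ in $Y$ are more than $M$ apart, then some geodesic from $x$ to $y$ passes through both gates. This identity has no additive error, and it drives both main steps.

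The first step is a Greendlinger lemma, phrased in terms of projections. We prove it by adding the elevations one orbit at a time, in order of distance from a base vertex. The second step compares closest-point projections in $\tX$ and in $\Cay(X^*)$. We call a vertex \emph{reduced} if one relation cannot cancel nearly all of its projection to an elevation, as seen from the axis of $g$. One application of the Greendlinger lemma shows that all reduced lifts of a vertex project to nearly the same place on the axis. On the other hand, a geodesic lifted as close to the axis as possible has reduced endpoints. So contraction passes to the quotient.

\subsection*{Relation to earlier work}
The cubical Greendlinger lemma is due to Wise~\cite{Wise}; see also~\cite{Jankiewicz}. Our proof of a projection version adapts the \emph{windmills} of Dahmani--Guirardel--Osin~\cite{DGO}, which go back to Gromov, in the form developed for projection complexes in~\cite{CMM,BDDKPS}. The use of Zorn's lemma is as in~\cite{LL}. Lemma~\ref{lem:between} is an exact form of the Behrstock inequality, akin to the strong projection axiom of~\cite{BBFS}; its exactness keeps our induction short and our constants small.

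Clay and Mangahas~\cite{ClM}, following~\cite{DHS}, obtained acylindrically hyperbolic quotients from spinning families on projection complexes by lifting quadrilaterals. An approach through rotating families is also discussed in~\cite{AH}, where hyperplanes crossing a relator are identified as an obstacle. That obstacle does not arise here, since nothing is coned off. Contracting elements of graphical small cancellation groups were found in~\cite{ACGH}, using diagrams. Lemma~\ref{lem:chain} is a version of a familiar argument; compare the checkpoints in~\cite{ChM}.

From~\cite{AH} we keep four ideas: choosing a shortest suitable element, comparing an elevation with its translate along the axis, splitting $G$ when the pieces are trivial, and using rank rigidity for the product alternative.

\subsection*{Outline of the paper}
Section~\ref{sec:background} states the three outside results that we use. Section~\ref{sec:pres} recalls cubical presentations and proves three short lemmas on gates. The Greendlinger lemma is in Section~\ref{sec:green}. Theorem~\ref{thmi:contracting} is proved in Section~\ref{sec:descent}, and Theorem~\ref{thmi:main} in Section~\ref{sec:proof}.

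\section{Acylindrical hyperbolicity and contracting elements}\label{sec:background}

Let $A$ be a nonempty closed subset of a proper geodesic space. Write $\pi_A(x)$ for the set of points of $A$ nearest to $x$. For nonempty sets or points $P,Q$, put
\[
d_A(P,Q)=\diam\bigl(\pi_A(P)\cup\pi_A(Q)\bigr).
\]
This is symmetric and satisfies the triangle inequality. As usual, $d(P,Q)$ is the infimal distance between $P$ and $Q$.

\begin{defn}[Contracting]\label{defn:contracting}
The set $A$ is \emph{$D$--contracting} if $d_A(x,y)\le D$ whenever $d(x,y)\le d(x,A)$, and \emph{contracting} if this holds for some $D$. An isometry $g$ is \emph{contracting} if an orbit map $n\mapsto g^nx$ is a quasi-isometric embedding with contracting image.
\end{defn}

For a set of vertices in a graph, it is enough to test vertices $x,y$. The following standard lemma shows that the choice of orbit is immaterial, and that nontrivial powers of contracting isometries are contracting.

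\begin{lem}\label{lem:basic}
Let $A$ be $D$--contracting.
\begin{enumerate}
\item If $d(x,y)\le K$, then $d_A(x,y)\le\max\{D,4K\}$.
\item A closed set $B$ at Hausdorff distance $h<\infty$ from $A$ is contracting.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), either $d(x,A)\ge K$ and the definition applies, or $d(x,A)<K$ and $d(y,A)<2K$. For (2), part (1) gives a uniform bound on $d_A(x,y)$ when $d(x,y)\le d(x,A)+h$. This applies whenever $d(x,y)\le d(x,B)$. Taking $y\in\pi_B(x)$ shows that $\pi_B$ is uniformly close to $\pi_A$, and (2) follows.
\end{proof}

A group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space~\cite{Osin}. We detect this as follows; the WPD hypothesis in the references is automatic for proper actions.

\begin{thm}[{\cite[Theorem H]{BBF}, \cite[Theorem 1.2]{Osin}}]\label{thm:BBF}
A group which acts metrically properly on a geodesic space and contains a contracting element is virtually cyclic or acylindrically hyperbolic.
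\end{thm}

From now on, $X$ is a compact connected nonpositively curved cube complex. The next statement is the cocompact case of rank rigidity. As in~\cite{AH}, the subcomplex is taken in the cubical subdivision if there are inversions.

\begin{thm}[{\cite[Theorem A and the paragraph after it]{CS}}]\label{thm:CS}
If $\pi_1X\ne1$, then $\tX$ has a convex $\pi_1X$--invariant subcomplex which either is a product of two unbounded cube complexes, or has an element of $\pi_1X$ acting on it as a contracting isometry for the CAT(0) metric.
\end{thm}

An \emph{axis} of $g\in\pi_1X$ is a combinatorial geodesic line on which $g$ acts as a translation, of length $\tau(g)>0$. If $g$ has an axis, then it moves every vertex by at least $\tau(g)$~\cite[Section 5]{Haglund}.

\begin{thm}[Haglund]\label{thm:axis}
Let $m=(2\dim X)!$. For each $g\in\pi_1X-\{1\}$, the element $g^m$ has an axis.
\end{thm}

\begin{proof}
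By~\cite[Theorem 1.4]{Haglund}, an automorphism with no fixed vertex has an axis unless one of its powers swaps the sides of a hyperplane. Let $\lambda$ be a CAT(0) axis of $g$. Suppose that a power of $g$ swaps the sides of $H$. The distance to $H$ is convex and periodic along $\lambda$, hence constant, and so it is zero. At most $\dim X$ hyperplanes contain $\lambda$, and $g$ permutes their halfspaces. Thus $g^m$ preserves each of these halfspaces, and no power of $g^m$ swaps the sides of a hyperplane.
\end{proof}

\section{Projections to relators}\label{sec:pres}

We identify subcomplexes of $\tX$ with their vertex sets, and $d$ is the graph metric. A path is geodesic exactly when it crosses no hyperplane twice. If $Y$ is convex, then $\pi_Y(x)$ is a single vertex, the \emph{gate} of $x$. The hyperplanes separating $x$ from $\pi_Y(x)$ are those separating $x$ from $Y$. The number $d_Y(x,y)$ counts the hyperplanes that cross $Y$ and separate $x$ from $y$.

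\subsection{Cubical small cancellation conditions}
An \emph{elevation} of a relator $Y_i\to X$ is a lift $\widetilde Y_i\to\tX$ to universal covers. It is an embedding with convex image. The \emph{systole} $\|Y_i\|$ is the least length of an essential closed combinatorial path in $Y_i$, and is infinite if $Y_i$ is contractible.

\begin{defn}[Pieces, uniform $C''(\alpha)$ condition; see~{\cite[Section 3]{AH}}]
A \emph{wall-piece} is the projection to an elevation of the carrier of a hyperplane that does not cross it. A \emph{cone-piece} is the projection of an elevation $\widetilde Y_j$ to an elevation $\widetilde Y_i$, except when $i=j$ and the two differ by an element of $\Stab(\widetilde Y_i)$ normalising $\pi_1Y_i$. The presentation is $C''(\alpha)$ if every piece has diameter less than $\alpha\|Y_i\|$ for every $i$.
\end{defn}

Let $\cY$ be the $\pi_1X$--invariant set of images of elevations of non-contractible relators. Put $\sigma=\inf_i\|Y_i\|$, and let $M$ be the largest diameter of a piece (zero if there is none). If $\cY$ is empty, then $G=\pi_1X$. \textbf{Until the end of Section~\ref{subsec:trivial}, we assume that the relators are compact, that $\cY\neq\emptyset$, and that the presentation is $C''(\frac1{144})$.} Thus
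\[
144M<\sigma<\infty.
\]

Each $Y\in\cY$ is unbounded, so it is not a piece. Hence $Y$ comes from just one relator $Y_i$, and it determines a conjugate $N_Y$ of $\pi_1Y_i$ which is normal in $\Stab(Y)$. We have $N_{gY}=gN_Yg^{-1}$ for $g\in\pi_1X$. The index of $N_Y$ in $\Stab(Y)$ is finite, because $\Stab(Y)$ acts freely and $Y_i$ is compact. Let $N$ be generated by all the $N_Y$, so that $G=\pi_1X/N$ and $\Cay(X^*)=N\backslash\tX$. Each $Y\in\cY$ has the following two properties.

\begin{itemize}
\item[(P1)] If $P$ is a halfspace disjoint from $Y$, or $P\in\cY-\{Y\}$, then $\diam\pi_Y(P)\le M$.
\item[(P2)] If $r\in N_Y-\{1\}$, then $d_Y(x,rx)\ge\sigma$ for every vertex $x$.
\end{itemize}
For halfspaces, (P1) holds because a geodesic from $x\in P$ to $\pi_Y(x)$ meets the carrier of the bounding hyperplane, and all its vertices have the same gate. Property (P2) holds because a path in $Y$ from $\pi_Y(x)$ to $r\pi_Y(x)$ maps to an essential closed path in a relator.

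\subsection{Three lemmas on gates}
Fix $Y\in\cY$.

\begin{lem}[Distance formula]\label{lem:formula}
For all vertices $x,y$,
\[
d(x,y)\le d(x,Y)+d_Y(x,y)+d(Y,y).
\]
If $d_Y(x,y)>M$, then equality holds, so some geodesic from $x$ to $y$ passes through $\pi_Y(x)$ and $\pi_Y(y)$.
\end{lem}

\begin{proof}
Join $x,\pi_Y(x),\pi_Y(y),y$ in order by geodesics. If this path crosses a hyperplane twice, then that hyperplane separates both $x$ and $y$ from $Y$. In that case $d_Y(x,y)\le M$ by (P1).
\end{proof}

\begin{lem}[Shortening]\label{lem:short}
If $r\in N_Y-\{1\}$ and $d_Y(x,ry)<\sigma/2$, then $d(x,ry)<d(x,y)$.
\end{lem}

\begin{proof}
By (P2), $d_Y(x,y)>\sigma/2>M$. Since $d(Y,ry)=d(Y,y)$, Lemma~\ref{lem:formula} gives $d(x,y)-d(x,ry)\ge d_Y(x,y)-d_Y(x,ry)>0$.
\end{proof}

For nonempty sets of vertices $P,Q$, we say that $Y$ \emph{lies between} $P$ and $Q$ if $d_Y(p,q)>M$ for all $p\in P$ and $q\in Q$. This is symmetric in $P$ and $Q$. \emph{When each of $P,Q$ is a vertex or a member of $\cY-\{Y\}$, it suffices that $d_Y(P,Q)>3M$}, by (P1). We use this without further comment.

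\begin{lem}[Betweenness]\label{lem:between}
If $Y$ lies between $P$ and $Q$, then $\pi_Q(P)\subseteq\pi_Q(Y)$ and $d(Y,Q)<d(P,Q)$.
\end{lem}

\begin{proof}
Let $p\in P$ and $q\in\pi_Q(p)$. By Lemma~\ref{lem:formula}, the vertex $y=\pi_Y(q)$ is on a geodesic from $p$ to $q$, and $y\neq p$. Hence $q\in\pi_Q(y)$ and $d(y,Q)<d(p,Q)$.
\end{proof}

\section{A Greendlinger lemma}\label{sec:green}

\begin{prop}[Greendlinger lemma]\label{prop:green}
If $a,b$ are distinct vertices in the same $N$--orbit, then $d_Y(a,rb)\le11M$ for some $Y\in\cY$ and $r\in N_Y-\{1\}$.
\end{prop}

\begin{proof}
Fix a vertex $o$. Given $\cW\subseteq\cY$, let $H$ be generated by the $N_Y$ with $Y\in\cW$, and put $O=Ho$. We call $\cW$ a \emph{windmill} if it is $H$--invariant and:
\begin{itemize}
\item[(W1)] $d(O,Y)\le d(o,Z)$ for all $Y\in\cW$ and $Z\in\cY-\cW$;
\item[(W2)] for all distinct $a,b\in O$, there are $Y\in\cW$ and $r\in N_Y-\{1\}$ with $d_Y(a,rb)\le11M$.
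\end{itemize}
By invariance, (W1) also holds with any point of $O$ in place of $o$. The empty set is a windmill, and so is the union of a chain of windmills. So there is a maximal windmill $\cW$. Since $o$ is arbitrary, it is enough to show that $\cW=\cY$.

\begin{claim}[A windmill looks small from outside]\label{claim:small}
Let $Z\in\cY-\cW$, and let $a$ be a point of $O$ nearest to $Z$. Then $d_Z(a,P)\le4M$ for every $P\in O\cup\cW$.
\end{claim}

\begin{claimproof}
Take a counterexample $P$ with $d(P,Z)$ minimal. Among the points of $O$ nearest to $P$, choose $b$ as close to $a$ as possible. By (W1), $d(b,P)\le d(b,Z)$, so Lemma~\ref{lem:between} shows that $Z$ does not lie between $P$ and $b$. Thus $d_Z(b,P)\le3M$, whence
\begin{equation}\label{eq:ab}
d_Z(a,b)>M.
\end{equation}
In particular $a\ne b$, and (W2) provides $Y\in\cW$ and $r\in N_Y-\{1\}$ with
\[
d_Y(a,rb)=d_Y(r^{-1}a,b)\le11M.
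\]
By Lemma~\ref{lem:short}, $rb$ is closer to $a$ than $b$ is. So $Y\ne P$, by the choice of $b$.

Now $rb$ is no closer to $P$ than $b$ is. Lemma~\ref{lem:short}, applied at a vertex of $P$ nearest to $b$, gives $d_Y(P,rb)\ge\sigma/2$. In the same way, $d_Y(Z,r^{-1}a)\ge\sigma/2$. Since $\sigma/2-11M>6M$, we obtain
\[
d_Y(P,a)>6M\qquad\text{and}\qquad d_Y(Z,b)>6M.
\]
So $Y$ lies between $b$ and $Z$, and $\pi_Z(b)\in\pi_Z(Y)$. By \eqref{eq:ab} and (P1), $\pi_Z(a)\notin\pi_Z(Y)$. Hence $Y$ does not lie between $a$ and $Z$, and $d_Y(a,Z)\le3M$.

It follows that $d_Y(P,Z)>3M$. By Lemma~\ref{lem:between}, $\pi_Z(P)\subseteq\pi_Z(Y)$ and $d(Y,Z)<d(P,Z)$. So $Y$ is a counterexample closer to $Z$ than $P$, a contradiction.
\end{claimproof}

\textbf{Enlarging the windmill:} Suppose that $\cW\ne\cY$, and choose $Y\in\cY-\cW$ nearest to $o$. For $u\in H$ we have $u^{-1}Y\notin\cW$, so
\[
d(uo,Y)\ge d(o,Y)=d(uo,uY).
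\]
Thus $o$ is a point of $O$ nearest to $Y$, and Claim~\ref{claim:small} applies to it. Also, $Y$ does not lie between $uY$ and $uo$, so $d_Y(uo,uY)\le3M$ if $uY\neq Y$. Therefore, for $u\in H$,
\begin{equation}\label{eq:u}
d_Y(o,uo)\le4M,\qquad\text{and}\qquad d_Y(o,uY)\le7M\ \text{ if }uY\ne Y.
\end{equation}
Put $H'=\langle H,N_Y\rangle$ and $\cW'=H'\cdot(\cW\cup\{Y\})$. The group associated to $\cW'$ is $H'$. Every member of $\cW'$ is within $d(o,Y)$ of $H'o$, so $\cW'$ satisfies (W1). We check (W2), which will contradict maximality.

\textbf{Ping-pong:} By equivariance, we may take $a=o$. Write
\[
b=u_0s_1u_1\cdots s_ku_ko,\qquad u_j\in H,\quad s_j\in N_Y-\{1\},
\]
with $k$ minimal. If $k=0$, use (W2) for $\cW$. Suppose that $k\ge1$. As $N_Y$ is normal in $\Stab(Y)$, minimality gives $u_jY\ne Y$ for $0<j<k$. Put $y_k=u_ko$, and $y_j=u_js_{j+1}y_{j+1}$ for $0<j<k$.

We show by downward induction that $d_Y(o,y_j)\le7M$. For $j=k$, this follows from \eqref{eq:u}. If it holds for $j+1$, then (P2) and \eqref{eq:u} give
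\[
d_Y(s_{j+1}y_{j+1},\,u_j^{-1}Y)\ge\sigma-14M>3M.
\]
Translating by $u_j$, we see that $u_jY$ lies between $y_j$ and $Y$. So $\pi_Y(y_j)\in\pi_Y(u_jY)$, and \eqref{eq:u} completes the induction.

Finally, let $r=u_0s_1^{-1}u_0^{-1}\in N_{u_0Y}-\{1\}$. Then $rb=u_0y_1$, and
\[
d_{u_0Y}(o,rb)=d_Y(u_0^{-1}o,y_1)\le4M+7M.\qedhere
\]
\end{proof}

\section{Detecting contracting elements in the quotient}\label{sec:descent}

We use a bar for images in $\Cay(X^*)$, so that $d(\bar x,\bar y)=\min_{n\in N}d(x,ny)$.

\begin{prop}[Contracting sets descend]\label{prop:descent}
Let $A\subseteq\tX$ be a $D$--contracting set of vertices. Suppose that $\diam\pi_Y(A)\le K$ for all $Y\in\cY$, where $K+12M<\sigma/4$. Then $A$ embeds isometrically in $\Cay(X^*)$, and $\bar A$ is contracting.
\end{prop}

\begin{proof}
\textbf{Isometric embedding:} Let $a,b\in A$, and let $b'\in Nb$ be nearest to $a$. If $b'\ne b$, then Proposition~\ref{prop:green} gives $Y$ and $r$ with $d_Y(a,rb')\le K+11M<\sigma/2$. This contradicts Lemma~\ref{lem:short}. So $d(\bar a,\bar b)=d(a,b)$.

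\textbf{Reduced vertices:} Call a vertex $x$ \emph{reduced} if $d_Y(a,rx)>12M$ for all $a\in A$, $Y\in\cY$ and $r\in N_Y-\{1\}$. Put $D'=\max\{D,4K\}$.

\begin{claim}[Reduced lifts project together]\label{claim:together}
If $x,x'$ are reduced and $\bar x=\bar x'$, then $d_A(x,x')\le D'$.
\end{claim}

\begin{claimproof}
We may assume that $x\ne x'$. Proposition~\ref{prop:green} gives $Y$ and $r$ with $d_Y(x,rx')=d_Y(r^{-1}x,x')\le11M$. As $x'$ and $x$ are reduced, $d_Y(a,x)>M$ and $d_Y(a,x')>M$ for all $a\in A$. So $Y$ lies between $\{x,x'\}$ and $A$, and $d_A(x,x')\le\diam\pi_A(Y)$.

If $y\in Y$ and $a\in\pi_A(y)$, then $\pi_Y(a)$ is on a geodesic from $y$ to $a$, so $a\in\pi_A(\pi_Y(a))$. Thus $\pi_A(Y)\subseteq\pi_A(\pi_Y(A))$, which has diameter at most $D'$ by Lemma~\ref{lem:basic}(1).
\end{claimproof}

Given vertices $\bar x,\bar y$, call $(x,y,z)$ \emph{admissible} if $x,y$ are lifts of $\bar x,\bar y$ with $d(x,y)=d(\bar x,\bar y)$, and $z$ is a vertex on a geodesic from $x$ to $y$. Admissible triples exist, and $N$ permutes them.

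\begin{claim}[Closest lifts are reduced]\label{claim:closest}
If $(x,y,z)$ minimises $d(z,A)$ among admissible triples, then $x$ and $y$ are reduced.
\end{claim}

\begin{claimproof}
Let $a\in\pi_A(z)$. Suppose that $x$, say, is not reduced. Then for some $Y$ and $r\in N_Y-\{1\}$,
\[
d_Y(a,rx)\le K+12M<\sigma/4.
\]
We have $d(z,rx)\ge d(z,x)$ by admissibility, and $d(a,rz)\ge d(a,z)$ by minimality. By Lemma~\ref{lem:short}, both $d_Y(z,rx)$ and $d_Y(a,rz)$ are at least $\sigma/2$. Hence
\[
d_Y(a,z)>\sigma/4\qquad\text{and}\qquad d_Y(z,x)=d_Y(rz,rx)>\sigma/4.
\]
Since $\sigma/4>M$, Lemma~\ref{lem:formula} applies to both pairs. First, $p=\pi_Y(x)$ is on a geodesic from $z$ to $x$, so $(rx,ry,rp)$ is admissible. Second,
\[
d(a,rp)=d(a,Y)+d_Y(a,rx)<d(a,Y)+d_Y(a,z)\le d(a,z).
\]
This contradicts minimality.
\end{claimproof}

\textbf{Conclusion:} Suppose that $d(\bar x,\bar y)\le d(\bar x,\bar A)$, and take the reduced lifts $x,y$ from Claim~\ref{claim:closest}. Then $d(x,y)\le d(x,A)$, so $d_A(x,y)\le D$.

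Each point of $\pi_{\bar A}(\bar x)$ is the image of a point of $\pi_A(x')$, for some lift $x'$ of $\bar x$ nearest to $A$. Such a lift is reduced, by Claim~\ref{claim:closest} for the pair $\bar x,\bar x$. So $d_A(x,x')\le D'$ by Claim~\ref{claim:together}. The same holds for $\bar y$, and therefore $d_{\bar A}(\bar x,\bar y)\le D+2D'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmi:contracting}]
If $\cY=\emptyset$, then $\Cay(X^*)=\tX$ and Theorem~\ref{thm:BBF} suffices. Otherwise, let $\ell$ be an axis of $g$, put $\tau=\tau(g)$, and let $Y\in\cY$. We show that $\diam\pi_Y(\ell)\le\tau+3M$.

Take $x,y\in\ell$, and call an edge of $\ell$ between them \emph{marked} if its hyperplane crosses $Y$. There are $t=d_Y(x,y)$ marked edges. On one side of any unmarked edge, $\ell$ lies in a halfspace disjoint from $Y$. By (P1), that side has at most $M$ marked edges. Hence, apart from the first $M$ and the last $M$, the marked edges are consecutive.

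So, if $t>2M+\tau$, there is a segment $I\subseteq\ell$ of $t-2M$ marked edges, and $I\cap gI$ has $t-2M-\tau$ edges. Their hyperplanes cross both $Y$ and $gY$, so their number is at most $\diam\pi_Y(gY)$. As $gY\neq Y$, (P1) gives $t\le\tau+3M$.

Now let $A$ be a $\langle g\rangle$--orbit of vertices in $\ell$, and put $K=\tau+3M$. Then
\[
K+12M\le\Bigl(\frac17+\frac{15}{144}\Bigr)\sigma=\frac{83}{336}\,\sigma<\frac\sigma4.
\]
By Proposition~\ref{prop:descent}, the image of $g$ is contracting on $\Cay(X^*)$. The group $G$ acts freely on this locally finite complex, so Theorem~\ref{thm:BBF} applies.
\end{proof}

\section{Proof of Theorem~\ref{thmi:main}}\label{sec:proof}

\subsection{Finding contracting elements}
Let $\cL_0$ be the set of elements of $\pi_1X$ that are contracting on $\tX^{(1)}$ and have an axis. Let $\cL_1\subseteq\cL_0$ consist of those that stabilise no member of $\cY$.

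\begin{lem}[Chains of elevations]\label{lem:chain}
Suppose that some $Y\in\cY$ is not $\pi_1X$--invariant. Then there is $g\in\pi_1X$ with $gY\ne Y$ and $d_Y(g^{-1}Y,gY)>7M$. For any such $g$, we have $g^m\in\cL_1$, where $m=(2\dim X)!$.
\end{lem}

\begin{proof}
Choose $b\notin\Stab(Y)$. For $g=rb$ with $r\in N_Y$, we have $gY\neq Y$ and $d_Y(g^{-1}Y,gY)=d_Y(b^{-1}Y,rbY)$. This is unbounded as $r$ varies, since $N_Y$ has unbounded orbits in $Y$. So $g$ exists.

\textbf{A height function:} Put $E_j=g^jY$. For each vertex $x$, choose $i(x)\in\mathbb Z$ so that $E_{i(x)}$ is as close to $x$ as possible. As $\langle g\rangle$ acts freely, we can arrange that $i(gx)=i(x)+1$. We claim that
\begin{equation}\label{eq:height}
d_{E_j}(x,E_{j-1})\le3M\ \text{ for }j>i(x),\qquad d_{E_j}(x,E_{j+1})\le3M\ \text{ for }j<i(x).
\end{equation}
The first inequality holds for $j=i(x)+1$, since otherwise $E_j$ would be closer to $x$ than $E_{j-1}$, by Lemma~\ref{lem:between}. If it holds for $j$, then $d_{E_j}(x,E_{j+1})>4M$. So $E_j$ lies between $x$ and $E_{j+1}$, and $\pi_{E_{j+1}}(x)\in\pi_{E_{j+1}}(E_j)$. This gives the inequality for $j+1$. The second inequality is symmetric.

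\textbf{Contraction:} Fix $x_0$ with $i(x_0)=0$, and put $x_j=g^jx_0$ and $A=\{x_j\}_{j\in\mathbb Z}$. The map $j\mapsto x_j$ is a quasi-isometric embedding, by Theorem~\ref{thm:axis}. Suppose that $j$ is strictly between $i(x)$ and $i(y)$. By \eqref{eq:height},
\begin{equation}\label{eq:cross}
d_{E_j}(x,y)>M,
\end{equation}
and $\pi_{E_j}(x)$ is within a constant $R$ of $x_j$. Lemma~\ref{lem:formula} then gives
\[
d(x,y)\ge d(x,x_j)+d(x_j,y)-2R.
\]
If $d(x,y)\le d(x,A)$, it follows that $d(x_j,y)\le2R$ for all such $j$. So $|i(x)-i(y)|$ is uniformly bounded whenever $d(x,y)\le d(x,A)$. Taking $y\in\pi_A(x)$ shows, in particular, that $\pi_A(x)$ is uniformly close to $x_{i(x)}$. These two bounds show that $A$ is contracting. By Lemma~\ref{lem:basic} and Theorem~\ref{thm:axis}, $g^m\in\cL_0$.

\textbf{No invariant elevation:} If $g^m$ stabilises $Z\in\cY$, then $i$ is unbounded above and below on $Z$. By \eqref{eq:cross} and (P1), $Z=E_j$ for every $j$. This contradicts $gY\neq Y$.
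\end{proof}

\subsection{Trivial pieces}\label{subsec:trivial}

\begin{lem}\label{lem:trivial}
If $M=0$, then $G$ is a free product of a free group, finite groups, and fundamental groups of connected locally convex subcomplexes of $X$.
\end{lem}

\begin{proof}
Let $c$ be a cube with an edge $e$ in some $Y\in\cY$. If a vertex of $c$ were outside $Y$, then some halfspace disjoint from $Y$ would contain an edge of $c$ parallel to $e$, contradicting (P1). So $c\subseteq Y$. Also by (P1), no edge lies in two members of $\cY$.

Let $X_0\subseteq X$ consist of all vertices, together with the cubes whose lifts have no edge in any member of $\cY$. By the above, $X_0$ is a locally convex subcomplex. Moreover, $X$ is obtained by identifying vertices in the disjoint union of $X_0$ and the complexes $\Stab(Y)\backslash Y$, one for each orbit in $\cY$. Hence $\pi_1X$ is the free product of a free group, the fundamental groups of the components of $X_0$, and these groups $\Stab(Y)$. Passing to $G$ replaces each $\Stab(Y)$ by the finite group $\Stab(Y)/N_Y$.
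\end{proof}

\subsection{Proving Theorem~\ref{thmi:main}}

\begin{defn}[The constants $L_0$ and $L_1$]
For $k=0,1$, let $L_k=\min\{\tau(g):g\in\cL_k\}$, or $L_k=1$ if $\cL_k$ is empty.
\end{defn}

The constant $L_0$ depends only on $X$. The constant $L_1$ depends only on $X$ and $\cY$, and $\cY$ is unchanged when the relators are replaced by finite covers.

\begin{proof}[Proof of Theorem~\ref{thmi:main}]
Let $\sigma$, $M$ and $N_Y$ refer to the presentation in (I) or (II).

\textbf{All relators contractible:} Here $G=\pi_1X$. By Theorems~\ref{thm:CS} and~\ref{thm:BBF}, one of (a), (b), (c) holds.

So assume that $\cY\ne\emptyset$. If some $Y\in\cY$ is $\pi_1X$--invariant, then $N_Y$ has finite index in $\pi_1X$, and $G$ is finite. Otherwise $\cL_1$, and hence $\cL_0$, is nonempty by Lemma~\ref{lem:chain}.

\textbf{The case $\sigma\ge7L$:} In case (II), choose $g\in\cL_1$ with $\tau(g)=L_1$. In case (I), choose $g\in\cL_0$ with $\tau(g)=L_0$. Since $L_0<\sigma$, property (P2) shows that this $g$ lies in no $N_Y$. By minimality, it stabilises no member of $\cY$. In both cases $g$ has infinite order, so it stabilises no bounded elevation either. Theorem~\ref{thmi:contracting} now gives (a) or (c).

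\textbf{The case $\sigma<7L$:} Every piece has diameter less than $\sigma/(7L)<1$, so $M=0$ and Lemma~\ref{lem:trivial} applies. A nontrivial free product acts acylindrically on its Bass--Serre tree, so it is two-ended or acylindrically hyperbolic. If the decomposition is trivial, then $G$ is finite, free, or isomorphic to $\pi_1X'$ for a connected locally convex $X'\subseteq X$. A free group satisfies (a) or (c). In the last case, Theorems~\ref{thm:CS} and~\ref{thm:BBF} for $X'$ give (a), (c) or (d).
\end{proof}

\begin{rem}[Dropping minimality]\label{rem:minimal}
Put $\delta=2\diam X^{(1)}+1$ and $L_0'=m(7+3\delta+L_0)$, which depends only on $X$. Then (I) holds without minimality if $L_0$ is replaced by $L_0'$.

Indeed, minimality was used only in the case $\sigma\ge7L$, where now $\sigma\ge7L_0'\max\{M,1\}$. Let $a\in\cL_0$ have $\tau(a)=L_0$. We need only treat the case where $a$ stabilises some $Y\in\cY$. Let $y$ be the gate in $Y$ of a vertex on an axis of $a$, so that $d(y,a^ky)=kL_0$ for $k\ge0$. The elements moving $y$ by at most $\delta$ generate $\pi_1X$, so one of them, $b$, does not stabilise $Y$. For $g=a^kb$,
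\[
d_Y(g^{-1}Y,gY)\ge d_Y(b^{-1}y,a^kby)\ge kL_0-2\delta.
\]
Take the least $k$ for which the right side exceeds $7M$. Then $g^m\in\cL_1$ by Lemma~\ref{lem:chain}, and
\[
\tau(g^m)\le m(kL_0+\delta)\le m(7M+3\delta+L_0)\le\sigma/7.
\]
So Theorem~\ref{thmi:contracting} applies to $g^m$.
\end{rem}

\end{document}
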